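\documentclass[twocolumn,prl,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title{Exact entanglement spectrum and area law of the ordered O(2) theory at finite chemical potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the half-space entanglement problem for the Gaussian fluctuations of the O(2) theory in its ordered phase, at any chemical potential and lattice spacing. Although amplitude and phase are coupled, the entanglement energies are the zeros of one explicit theta function. We obtain the cutoff-independent part of the two-dimensional area law throughout the ordered phase, as a quadrature for the von Neumann entropy and in elementary form for the second R\'enyi entropy. This part is not determined by the Higgs gap alone. At the density-driven Mott transition the entropy rises into the superfluid with a square-root singularity, whose amplitude we compute, whereas the Higgs-gap formula predicts a linear decrease.
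\end{abstract}

\maketitle

The area-law coefficient of a ground state depends on the cutoff, but its singular part carries information on the low-energy theory. In a massive relativistic theory this part is fixed by the correlation length~\cite{CC,MFS,HW}. A phase with a broken continuous symmetry is gapless, and it is less clear which length plays that role. For the Bose-Hubbard model, Fr\'erot and Roscilde found numerically a cusp at the tip of the Mott lobe and traced it to the Higgs mode~\cite{FR}.

Morera, Fr\'erot, Polls and Juli\'a-D\'iaz explained the cusp within the Gaussian O(2) theory~\cite{Morera}. At zero chemical potential, amplitude and phase are independent free fields, and the Higgs gap $\Delta_{\rm H}$ contributes $-\Delta_{\rm H}/12$ to the two-dimensional area-law coefficient. A chemical potential couples the two fields, and in that case they evaluated the entropy numerically. Later work at finite density includes the one-dimensional Bogoliubov gas~\cite{SKF} and the thermodynamic content of entanglement in lattice O($N$) models~\cite{JRR}. To our knowledge, the coupled problem has remained unsolved.

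Here we solve it, in the same Gaussian approximation. We show that the reduced state is determined by the electrostatics of four conducting segments on a line, which represent the Higgs and Goldstone bands at positive and negative frequency. This extends the one-band solution of Peschel and Chung~\cite{PC}. Theta functions have been used in a related way for free-fermion spin chains~\cite{IJK,IMM} and for Toeplitz operators on multiply connected domains~\cite{Clancey}, and we borrow from those works the idea of locating eigenvalues on a theta divisor. All derivations are given in the Supplemental Material.

{\bf Low-energy theory.} In units where the velocity is one, the Lagrangian of Ref.~\cite{Morera} is proportional to
\begin{equation}
|(\partial_t-i\mu)\psi|^2-|\nabla\psi|^2-m^2|\psi|^2-c_4|\psi|^4 .
\end{equation}
We take $\mu>0$. For $\mu^2>m^2$, the amplitude and phase fluctuations $\phi_1,\phi_2$ are governed by
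\begin{equation}
\begin{split}
\mathcal H={}&\tfrac12(\pi_1-\mu\phi_2)^2+\tfrac12(\pi_2+\mu\phi_1)^2\\
&+\tfrac12(k^2+M^2)\phi_1^2+\tfrac12k^2\phi_2^2 ,
\end{split}
\label{H}
\end{equation}
where $M^2=2(\mu^2-m^2)$. The Higgs gap is $\Delta_{\rm H}=\sqrt{M^2+4\mu^2}$.

We place the theory on a $D$-dimensional cubic lattice of spacing $a$ and trace out a half-space. Each momentum $\mathbf p$ along the cut labels an independent chain, with
\begin{equation}
k^2=q^2+(2-z-z^{-1})/a^2,\qquad |z|=1,
\label{k}
\end{equation}
and $q^2=\sum_i(4/a^2)\sin^2(p_ia/2)$. For $q>0$ the chain is gapped. Its reduced state is a product of thermal oscillators, $\rho_A\propto\exp(-\sum_j\epsilon_jb_j^\dagger b_j)$~\cite{PE}. We write $S_n(q)$ for the R\'enyi entropy of integer index $n$, with $S_1$ the von Neumann entropy. The area-law coefficient is
\begin{equation}
\sigma_n=\int\frac{d^{D-1}p}{(2\pi)^{D-1}}\,S_n(q).
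\end{equation}
Subleading logarithms of the subsystem size~\cite{MG} are not considered.

{\bf Disordered phase.} We first recall the known case $m^2\ge\mu^2$. The ground state is that of two free fields of mass $m$~\cite{Morera}. Each contributes a ladder~\cite{PC,PE}
\begin{equation}
\epsilon_j=(2j+1)\,\pi K'/K,\qquad j=0,1,\dots
\label{ladder}
\end{equation}
Here $K,K'$ are the complete elliptic integrals of modulus $\kappa=(\omega_1-\omega_0)/(\omega_1+\omega_0)$, and $\omega_0,\omega_1$ are the edges of the band $\sqrt{k^2+m^2}$. We denote the entropy of one ladder by $s_n(\kappa)$.

In $D=2$, let $\delta\sigma_n$ be the limit as $a\to0$ of $\sigma_n$ minus its value at $\mu=m=0$. In the disordered phase, $\delta\sigma_n=-(n+1)m/(12n)$.

{\bf Ordered phase.} Set $\gamma=M^2/(4\mu)$ and $E=\sqrt{k^2+(\mu+\gamma)^2}$, and define $\theta>\eta>0$ by
\begin{equation}
\gamma\cosh\theta=E+\mu,\qquad \gamma\cosh\eta=E-\mu .
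\end{equation}
The Higgs and Goldstone frequencies are $\gamma\sinh\theta$ and $\gamma\sinh\eta$. Subscripts $0$ and $1$ will refer to the band edges $k^2=q^2$ and $k^2=q^2+4/a^2$. If we write the frequency as $\omega=\gamma(y-y^{-1})/2$, the bands occupy four disjoint segments of the real $y$ axis:
\begin{equation}
\begin{aligned}
G_-&=[-e^{\eta_1},-e^{\eta_0}],& G_+&=[-e^{-\eta_0},-e^{-\eta_1}],\\
H_-&=[e^{-\theta_1},e^{-\theta_0}],& H_+&=[e^{\theta_0},e^{\theta_1}].
\end{aligned}
\end{equation}
The index is the sign of $\omega$, and we put $I_\pm=G_\pm\cup H_\pm$.

Regard the segments as conductors in the complex plane, at potentials $V$, with voltages
\begin{gather*}
v_0=V_{G_+}-V_{G_-},\\
v_1=V_{H_+}-V_{G_-},\qquad v_2=V_{G_+}-V_{H_-}.
\end{gather*}
Let $\cE(v)=\int|\nabla h|^2$ be the energy of the bounded harmonic function $h$ with these boundary values. It is the quadratic form of the capacitance matrix. Define
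\begin{equation}
Z(\beta)=\sum_{v\in(\mathbb Z+\beta)^3}e^{-\pi\cE(v)/2},\qquad\beta\in\mathbb C .
\label{Z}
\end{equation}
Our main result is the identity
\begin{equation}
\prod_j\frac{\cosh\epsilon_j+\cos2\pi\beta}{\cosh\epsilon_j-1}=\frac{Z(\beta)}{Z(1/2)},
\label{main}
\end{equation}
valid for all positive $\mu$, $M$, $q$ and $a$. The entanglement energies are therefore the positive zeros of $\epsilon\mapsto Z(\frac12+\frac{i\epsilon}{2\pi})$, counted with multiplicity.

The entropies follow without locating the zeros. With the averages
\begin{equation}
\begin{split}
\langle f\rangle_n&=\frac1{n-1}\sum_{l=1}^{n-1}f\Big(\frac ln-\frac12\Big)\quad(n\ge2),\\
\langle f\rangle_1&=\frac\pi2\int_{-\infty}^{\infty}\frac{f(it)\,dt}{\cosh^2\pi t},
\end{split}
\label{avg}
\end{equation}
familiar from free-field replica calculations~\cite{CH}, we have
\begin{equation}
S_n(q)=\frac12\Big\langle\ln\frac{Z(\beta)}{Z(1/2)}\Big\rangle_n .
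\label{Sn}
\end{equation}
For $n=2$, the index measured with cold atoms~\cite{Islam}, this reduces to
\begin{equation}
S_2(q)=\frac18\int_{I_+}\!dy\int_{I_-}\!\frac{dy'}{(y-y')^2}.
\label{S2}
\end{equation}

{\bf Universal area-law term.} Let $Q=\sqrt{q^2+M^2}$. Up to terms that vanish as $a\to0$,
\begin{equation}
S_2(q)=-\frac18\ln\Big[4a^2qQ\Big(1+\frac{4\mu^2}{(Q+q)^2}\Big)\Big],
\label{S2c}
\end{equation}
and, for every $n\ge1$,
\begin{equation}
\begin{split}
S_n(q)={}&S_2(q)+\frac{n-2}{12n}\ln\frac{aP}{8}\\
&+\frac12\Big\langle\ln\frac{\vartheta_3(\pi\beta(1-2\rho),e^{-L})}{\vartheta_3(0,e^{-L})}\Big\rangle_n .
\end{split}
\label{Snc}
\end{equation}
The second argument of a Jacobi theta function is its nome. The elliptic modulus and the parameters $L$, $\rho\in(0,1)$ and $P$ are
\begin{gather}
\kappa=\frac{\cosh\frac{\theta_0-\eta_0}2}{\cosh\frac{\theta_0+\eta_0}2},\quad
L=\frac{\pi K'}{K},\quad \sn^2(\rho K)=\frac{e^{-\theta_0}}{\kappa},\nonumber\\
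P=\frac{\pi\gamma}{2K}\cosh\frac{\theta_0+\eta_0}2\;
\frac{\vartheta_1'(0,e^{-L/2})}{\vartheta_1(\pi\rho,e^{-L/2})}.
\label{par}
\end{gather}
In $D=2$ the limit $a\to0$ commutes with the momentum integral, so that
\begin{equation}
\delta\sigma_n=\frac1\pi\int_0^\infty dq\,[S_n(q)-S_n^0(q)] .
\label{dsigma}
\end{equation}
Here $S_n^0=-\frac14\ln(2aq)+\frac{n-2}{12n}\ln(aq/8)$ is the entropy of two massless fields, and $a$ cancels in the integrand. Equations~\eqref{S2c}--\eqref{dsigma} give the universal term everywhere in the ordered phase.

For $n=2$ the integral is elementary:
\begin{equation}
\delta\sigma_2=-\frac1{8\pi}\Big[\Big(\frac\pi2-1\Big)M+\frac{\Delta_{\rm H}^2}{2\mu}\arctan\frac{2\mu}{M}\Big].
\label{closed}
\end{equation}
The R\'enyi version of the Higgs-gap formula is $-(n+1)\Delta_{\rm H}/(24n)$, which is $-\Delta_{\rm H}/16$ at $n=2$. Equation~\eqref{closed} takes this value in the limits $\mu\to0$ and $M\to0$, and is strictly larger everywhere in between. Being exact on both edges, the Higgs-gap formula is a good approximation at $n=2$. At $M=\mu$, for example, the ratio of the two expressions is $0.95$.

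In $D=3$, sending the normal spacing to zero at fixed transverse cutoff $q<\Lambda$, we find the logarithmic term
\begin{equation}
-\frac{n+1}{48\pi n}\,(\Delta_{\rm H}^2-2\mu^2)\ln\Lambda
\label{3D}
\end{equation}
in $\sigma_n$. It matches the disordered phase on the transition line, and agrees with the Higgs-gap formula only at $\mu=0$.

{\bf The Bose-Hubbard model.} Near the tip of a Mott lobe, $\mu$ measures the chemical potential relative to the tip and $m^2$ is proportional to $J_c-J$, where $J$ is the hopping~\cite{Morera}. The density-driven transition is the limit $M\to0$ at fixed $\mu$. There $\Delta_{\rm H}\simeq2\mu+M^2/(4\mu)$, so the Higgs-gap formula predicts a decrease linear in $\mu^2-m^2$. In $D=2$ we find instead
\begin{gather}
\sigma_n(\mu,M)-\sigma_n(\mu,0)=A_n\sqrt{2(\mu^2-m^2)}+o(M),\nonumber\\
A_n=\frac1{2\pi}\int_0^\infty d\eta\,\cosh\frac\eta2\;s_n(e^{-\eta})>0 .
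\label{cusp}
\end{gather}
In particular $A_2=(4-\pi)/(16\pi)$. Equation~\eqref{cusp} holds for every $n\ge1$, uniformly in $0<a\mu\le1/2$. The amplitude depends neither on the Higgs gap nor on the lattice spacing.

The singularity comes from momenta $q\sim M$. There the Goldstone dispersion takes the Bogoliubov form $k\sqrt{k^2+M^2}/(2\mu)$, with healing length of order $1/M$. The sum~\eqref{Z} then factorizes into three ladders. Two are those of the insulator, and the third, of modulus $(Q-q)/(Q+q)$, belongs to the condensate. Scaling with the inverse healing length was seen numerically in the weakly interacting gas~\cite{FR}. Equation~\eqref{cusp} shows that it also controls the Mott boundary, and fixes the coefficient.

It follows that, at fixed $\mu\ne0$, the transition is not a maximum of the entropy. By Eq.~\eqref{closed}, the maximum of $\delta\sigma_2$ lies inside the superfluid, at $M=2\mu\cot\alpha$ with $\alpha\cot\alpha=1-\pi/4$, that is, at $M\simeq0.30\,\mu$.

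On the line $m=0$, Ref.~\cite{Morera} predicted an entropy linear in $\mu$. Equation~\eqref{dsigma} supplies the slope. For $n=2$ it is $-[\sqrt2(\pi/2-1)+3\arctan\sqrt2]/(8\pi)$.

{\bf Outlook.} We have determined the half-space entanglement spectrum of the Gaussian O(2) theory at finite chemical potential. Its area law involves both the Higgs gap and the healing length, and the latter gives the leading singularity at the generic transition. Interactions among the fluctuations are not included. In $D=2$ they modify exponents and amplitudes near the relativistic critical point~\cite{MFS}, and Eq.~\eqref{closed} provides a reference against which their effect can be measured.

\onecolumngrid
\clearpage
\section*{SUPPLEMENTAL MATERIAL}

The derivations are divided into four parts:

1. The mapping of the half-chain onto a slit plane.

2. The entanglement spectrum and the lattice entropies.

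3. The continuum limit at fixed transverse momentum.

4. The momentum integral and the density-driven transition.

Constants denoted $C$, and those implied by $O(\cdot)$, may depend on $n$.

\subsection{1. Mapping onto a slit plane}

The equations of motion of Eq.~\eqref{H} at frequency $\omega$ are
\begin{equation}
(\omega^2-k^2-M^2)\phi_1=-2i\mu\omega\phi_2,\qquad(\omega^2-k^2)\phi_2=2i\mu\omega\phi_1 .
\end{equation}
They admit the rational parametrization
\begin{equation}
\omega=\frac\gamma2(y-y^{-1}),\qquad k^2=R(y)\equiv(X-\mu)^2-(\mu+\gamma)^2,\qquad X=\frac\gamma2(y+y^{-1}).
\end{equation}
Indeed, $\omega^2-k^2=\mu\gamma(y+1)^2/y$ and $\omega^2-k^2-M^2=\mu\gamma(y-1)^2/y$. In the local variables $\Phi=(\phi_1,\phi_2,\dot\phi_1,\dot\phi_2)$, where $\dot\phi_1=\pi_1-\mu\phi_2$ and $\dot\phi_2=\pi_2+\mu\phi_1$, the mode is
\begin{equation}
e(y)=\big(y+1,\ i(y-1),\ -i\omega(y+1),\ \omega(y-1)\big).
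\end{equation}
Its four components form a basis of ${\rm span}\{y^{-1},1,y,y^2\}$. Its symplectic norm is
\begin{equation}
\mathcal N=i(\phi^*\!\cdot\pi-\pi^*\!\cdot\phi)=4\omega(y^2+1)-4\mu(y^2-1)=4(y^2-1)(X-\mu)=\frac{4}{\gamma}\,y^2R'(y).
\end{equation}
For $k^2$ in the band, the equation $R(y)=k^2$ gives $X=\mu\pm E$. It has four simple real roots, one on each segment. The norm $\mathcal N$ is positive on $I_+$ and negative on $I_-$.

Let $\Omega$ be the Riemann sphere slit along the four segments. For $y\in\Omega$, Eq.~\eqref{k} with $k^2=R(y)$ has a unique root $z(y)$ in the unit disk. This function is analytic and covers the disk four times. It has double zeros at $y=0$ and $y=\infty$.

A linear observable of the half-chain has the form $O=\sum_{j\ge0}f_j\cdot\Phi_j$, with square-summable $f_j\in\mathbb C^4$. Put $f(z)=\sum_jf_jz^j$ and
\begin{equation}
F(y)=\frac{z\,f(z)\cdot e(y)}{y\sqrt{1-z^2}},\qquad z=z(y).
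\end{equation}
The double zeros of $z$ make $F$ regular at $y=0$ and zero at $y=\infty$.

Expand $\Phi_j$ in the normalized modes $z^je(y)/\sqrt{|\mathcal N|}$ with $|z|=1$. Those on $I_+$ multiply annihilation operators, and those on $I_-$ multiply creation operators. Since $|R'\,dy|=|1-z^2|\,|dz|/a^2$,
\begin{equation}
\langle OO^\dagger\rangle=\frac{\gamma a^2}{8\pi}\oint_{I_+}|F|^2|dy|,\qquad
\langle O^\dagger O\rangle=\frac{\gamma a^2}{8\pi}\oint_{I_-}|F|^2|dy| ,
\label{norms}
\end{equation}
where $\oint$ runs over both banks of the slits. Thus $F\sqrt{dy}$ belongs to the Hardy space $\mathsf H$ of holomorphic half-differentials on $\Omega$ with square-integrable boundary values.

Every element of $\mathsf H$ arises from exactly one $O$. Given $F$, the values of $y\,f(z)\cdot e(y)$ at the four preimages of $z$ determine $f(z)$ by cubic interpolation. Where preimages merge, values are replaced by divided differences, so $f$ remains analytic. This includes $z=0$, because the prescribed function $y^2\sqrt{1-z^2}\,F/z$ is regular at $y=0$ and is $O(y^3)$ at infinity. Near $|z|=1$ the preimages are distinct, so the Hardy norms of $f$ and $F$ are equivalent.

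In a product of thermal oscillators, the annihilation operators of energy $\epsilon$ span the solutions of $\langle OO'^\dagger\rangle=e^\epsilon\langle O'^\dagger O\rangle$ for all $O'$. The creation operators give the solutions at $-\epsilon$. By Eq.~\eqref{norms}, this condition reads
\begin{equation}
wF\perp\mathsf H\ \text{ in }L^2(\partial\Omega,|dy|),\qquad w=1\text{ on }I_+,\quad w=-e^{\epsilon}\text{ on }I_- .
\label{eig}
\end{equation}
A nonzero element of $\mathsf H$ cannot vanish on a whole slit. Pairing Eq.~\eqref{eig} with $F$ therefore shows that nonzero solutions require $e^\epsilon>0$, even if complex $\epsilon$ is allowed.

\subsection{2. Entanglement spectrum}

\subsubsection{Theta function}

The orthogonal complement of $\mathsf H$ consists of the functions $\overline{GT}$, with $G\in\mathsf H$ and $T=dy/|dy|$~\cite{Bell}. Write $\tilde G(y)=\overline{G(\bar y)}$ and denote the upper and lower banks by $\uparrow$ and $\downarrow$. Equation~\eqref{eig} becomes
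\begin{equation}
wF_\uparrow=\tilde G_\downarrow,\qquad wF_\downarrow=-\tilde G_\uparrow .
\label{jump}
\end{equation}
Call the segments $[l_i,r_i]$, $i=1,\dots,4$, with the fourth one in $I_-$. Equation~\eqref{jump} states that $F\sqrt{dy}$ and $\tilde G\sqrt{dy}$ are the two sheets of a holomorphic section of a line bundle $\mathcal L_w$ on the genus-three curve
\[
\zeta^2=\prod_i(y-l_i)(y-r_i).
\]

For $w\equiv1$ this is a spin bundle. It has the meromorphic section $\prod_i[(y-l_i)/(y-r_i)]^{1/4}\sqrt{dy}$, so it corresponds to the partition $\{l_i\}\,|\,\{r_i\}$ of the branch points. Choose $A$-cycles around the first three slits, and $B$-cycles that join them to the fourth slit and return along the mirror path. In this basis that partition has zero characteristic~\cite{Fay,Mumford}. The period matrix is $\tau=2i\,\mathsf C^{-1}$, where $\mathsf C$ is the matrix of $\cE$ with the fourth slit grounded. This follows by taking as holomorphic differentials $\partial_yh_i\,dy$, where $h_i$ is the harmonic measure of slit $i$.

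For general $w$, the spin bundle is twisted by multipliers $w_i/w_4$ along the $B$-cycles. Put $-e^\epsilon=e^{2\pi i\beta}$, and let $\chi_i$ equal $1$ on $I_+$ and $0$ on $I_-$. The twist is the point $\pm\beta\chi$ of the Jacobian. By Riemann's theorem, Eq.~\eqref{eig} has a nonzero solution exactly when
\begin{equation}
\Theta(\beta\chi|\tau)=\sum_{N\in\mathbb Z^3}e^{-2\pi N\cdot\mathsf C^{-1}N+2\pi i\beta N\cdot\chi}
\label{Theta}
\end{equation}
vanishes. The potentials $\chi$ have voltages $\one=(1,1,1)$, so Poisson summation turns Eq.~\eqref{Theta} into a constant times $Z(\beta)$.

\subsubsection{Multiplicities}

We use the Riemann--Kempf theorem~\cite{Kempf}. Let $\mathcal L$ be a line bundle of degree $g-1$ on a curve of genus $g$. Let $s_1,\dots,s_d$ be a basis of its sections, and $t_1,\dots,t_d$ a basis of the sections of its Serre dual. Then the Taylor series of the theta function at $\mathcal L$, in a direction $\xi$, starts with a nonzero constant times the degree-$d$ polynomial
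\[
\det\Big(\sum_l\xi_l\oint_{A_l}s_it_j\Big).
\]

In our case let $F_j$ be a basis of solutions of Eq.~\eqref{eig}, with $wF_j=\overline{G_jT}$. Since $w$ is real, the $G_j$ solve the same problem with $w^{-1}$ in place of $w$, and they give the dual sections. On the boundary, $F_iG_j\,dy=wF_i\bar F_j|dy|$. In the direction $\xi=\chi$ the matrix is therefore the Gram matrix $\oint_{I_+}F_i\bar F_j|dy|$, which is positive definite. Hence the order of each zero of $Z$ equals the multiplicity of the corresponding energy.

The function $Z$ is entire, even and of period one, and $\ln|Z|\le C(1+|{\rm Im}\,\beta|^2)$. It is therefore an entire function of order zero in the variable $\cos2\pi\beta$. Its zeros are the numbers $-\cosh\epsilon_j$, and $Z(1/2)>0$. Hadamard's factorization theorem gives Eq.~\eqref{main}.

\subsubsection{Entropies}

It suffices to check Eq.~\eqref{Sn} for one oscillator, since the logarithm of each factor in Eq.~\eqref{main} is nonnegative at the values of $\beta$ involved. For $n\ge2$ it follows from
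\begin{equation}
\prod_{l=1}^{n-1}\frac{\cosh\epsilon-\cos(2\pi l/n)}{\cosh\epsilon-1}=\frac{(1-e^{-n\epsilon})^2}{(1-e^{-\epsilon})^{2n}}=({\rm Tr}\,\rho_A^n)^{-2}.
\end{equation}
For $n=1$, put $u=\tanh\pi t$ and $x=\coth(\epsilon/2)$. The right side of Eq.~\eqref{Sn} becomes
\begin{equation}
\frac12\int_0^1du\,\ln\frac{x^2-u^2}{1-u^2}=\frac{x+1}2\ln\frac{x+1}2-\frac{x-1}2\ln\frac{x-1}2 ,
\end{equation}
which is the von Neumann entropy of the oscillator.

For $n=2$ we have $e^{8S_2}=[Z(0)/Z(1/2)]^4$, a ratio of theta constants. Thomae's formula~\cite{Mumford} states that the fourth power of the theta constant of a partition of the branch points into two equal sets is, in modulus, a common constant times the product of the distances within each set. Reversing the sign of $w$ on a slit exchanges its two endpoints in the partition. Hence
\begin{equation}
e^{8S_2}=\prod_{i\in I_+}\prod_{j\in I_-}\left|\frac{(l_i-l_j)(r_i-r_j)}{(l_i-r_j)(r_i-l_j)}\right| ,
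\label{cross}
\end{equation}
which is Eq.~\eqref{S2}.

\subsubsection{Two checks}

Two slits whose cross ratio, as in Eq.~\eqref{cross}, is $1/(1-\kappa^2)$ have capacitance $c=2K/K'$. For them
\[
\sum_{v\in\mathbb Z+\beta}e^{-\pi cv^2/2}\propto\vartheta_3(\pi\beta,e^{-2\pi/c}),
\]
whose zeros give the ladder~\eqref{ladder}. The slits $\pm[\omega_0,\omega_1]$ thus reproduce the result of Peschel and Chung.

Next, treat the bond $-\phi_{-1}\cdot\phi_0/a^2$ across the cut in first-order perturbation theory, at large $a$. Let $y_i\in I_+$ and $y_j\in I_-$. The overlap of the two modes is $2(1+y_iy_j)$, and the energy denominator is $\gamma(y_i-y_j)(1+y_iy_j)/(2y_iy_j)$. Up to phases of the modes, the pair amplitude is
\[
B_{ij}=\frac{\sqrt{d_id_j}}{4(y_i-y_j)},
\]
where $d_i=4/(a^2|R'(y_i)|)$ is the length of slit $i$. A segment of length $d$ has logarithmic capacity $d/4$. By the Cauchy determinant identity, the leading terms of Eq.~\eqref{Theta} then sum to $\det(1-e^\epsilon BB^T)$, as they must.

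\subsection{3. Continuum limit}

\subsubsection{A uniform bound}

Write $v=\nu+\beta\one$ with $\nu\in\mathbb Z^3$, and let $\cE(\cdot,\cdot)$ be the bilinear form associated with $\cE$. Then
\begin{equation}
S_n=S_2-\frac\pi4\langle\beta^2\rangle_n\,\cE(\one)+\frac12\langle\ln Y\rangle_n,\qquad
Y(\beta)=\frac1{Z(0)}\sum_\nu e^{-\pi\cE(\nu)/2-\pi\beta\cE(\nu,\one)},
\label{Y}
\end{equation}
with $\langle\beta^2\rangle_n=(n-2)/(12n)$. Suppose that $\cE(v)\ge\lambda|v|^2$ with $0<\lambda\le1$. We claim that, for all $\beta$ entering Eq.~\eqref{avg},
\begin{equation}
|\ln Y(\beta)|\le C/\lambda .
\label{bound}
\end{equation}

For real $\beta$, the maximum principle gives $\cE=\sum_{i<j}c_{ij}(V_i-V_j)^2$ with $c_{ij}>0$. Hence $|\cE(\nu,\one)|\le\cE(\nu)$ for integer $\nu$. Pairing $\nu$ with $-\nu$, we get $1\le Y\le\sum_\nu e^{-\pi(1-2|\beta|)\cE(\nu)/2}$, and $1-2|\beta|\ge2/n$.

For imaginary $\beta$, Poisson summation shows that $Y$ is a ratio of two values of a periodized Gaussian with covariance $\cE/(4\pi)$. This function is the convolution of a probability measure with the periodized Gaussian of covariance $\lambda/(4\pi)$. The ratio of the maximum to the minimum of the latter is at most $e^{C/\lambda}$, which proves the claim.

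\subsubsection{Second R\'enyi entropy}

In the rest of this part we write $\theta,\eta$ for $\theta_0,\eta_0$. As $a\to0$, both $e^{\theta_1}$ and $e^{\eta_1}$ behave as $4/(a\gamma)$. The four factors in Eq.~\eqref{cross} become
\begin{equation}
\frac{e^\theta}{2\sinh\theta},\qquad\frac{e^\eta}{2\sinh\eta},\qquad\text{and twice}\quad\frac{e^{-(\theta+\eta)/2}}{a\gamma\cosh\frac{\theta-\eta}2}.
\end{equation}
The definitions of $\theta$, $\eta$ and $\gamma$ give
\begin{equation}
\gamma^2\sinh\theta\sinh\eta=qQ,\qquad\cosh^2\frac{\theta\pm\eta}2=1+\frac{(Q\pm q)^2}{4\gamma^2},\qquad Q^2-q^2=4\mu\gamma .
\label{ids}
\end{equation}
Multiplying the four factors yields Eq.~\eqref{S2c}.

\subsubsection{General index}

At $a=0$ the slits $G_+$ and $H_-$ touch at $y=0$, while $H_+$ and $G_-$ touch at infinity. The map
\begin{equation}
\sn^2\frac{K\varphi}{\pi}=\frac{1-e^\theta y}{\kappa(e^\theta-y)}
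\end{equation}
sends the resulting domain onto the cylinder $0<{\rm Im}\,\varphi<L$, $\varphi\sim\varphi+2\pi$. Indeed, the right side equals $0,1,\kappa^{-2},\infty$ at $y=e^{-\theta},-e^{-\eta},-e^{\eta},e^{\theta}$. On both boundary circles the Higgs slit occupies the arc $|{\rm Re}\,\varphi|<\pi\rho$. At $y=0$ we have $|d\varphi/dy|=(\pi/K)\cosh\frac{\theta+\eta}2$.

For small $a$, the gap at the origin has half-width $b\simeq a\gamma/4$. By reflection symmetry no flux crosses it. The Joukowski map $y=y'+b^2/(4y')$, centered on the gap, turns it into an insulating disk of radius $b/2$ and moves the other endpoints by $o(1)$. The same applies at infinity, by the symmetry $y\to1/y$. On the cylinder, each of the four jumps of the boundary potential is thus cut off by an insulating half-disk of radius
\[
r=\frac{\pi a\gamma}{8K}\cosh\frac{\theta+\eta}2 .
\]
The potential of a sharp jump has bounded radial derivative. Up to $o(1)$, the energy is therefore that of the sharp-jump potential outside the half-disks.

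Take $v_1=v_2=\beta$. The mean potentials of the two circles differ by $v_0-2\rho\beta$. Their higher Fourier coefficients are opposite, and equal to $\pm2\beta\sin(\pi l\rho)/(\pi l)$. Harmonic $l$ therefore carries the energy
\[
\frac{8\beta^2}{\pi l}\sin^2(\pi l\rho)\coth\frac{lL}2 .
\]
Write $\coth(lL/2)=1+2/(e^{lL}-1)$. The first term describes two half-infinite cylinders, whose total energy outside the half-disks is $(4\beta^2/\pi)\ln(2\sin\pi\rho/r)$. The second term combines with it through the identity
\[
\ln\frac{\vartheta_1(x,e^{-L/2})}{\vartheta_1'(0,e^{-L/2})}=\ln\sin x+4\sum_{l\ge1}\frac{\sin^2lx}{l(e^{lL}-1)} .
\]
With $P$ as in Eq.~\eqref{par}, the result is
\begin{equation}
\cE(v_0,\beta,\beta)=\frac{2\pi}{L}(v_0-2\rho\beta)^2+\frac{4\beta^2}{\pi}\ln\frac8{aP}+o(1),
\end{equation}
where the error is a quadratic form whose coefficients tend to zero.

In $Y$, the terms with $(\nu_1,\nu_2)\ne0$ vanish in the limit, because their energy diverges. The form $\cE$ increases as the slits grow, so it is bounded below uniformly in small $a$. The estimates behind Eq.~\eqref{bound} then justify taking the limit in the sum and in the average. Poisson summation over $\nu_0$ gives Eq.~\eqref{Snc}.

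\subsubsection{Large momentum}

For $q\to\infty$ we have $\kappa=\gamma/q+O(q^{-3})$ and $\cos\pi\rho=\mu/q+O(q^{-2})$. Also $e^{-L}=\kappa^2/16+O(\kappa^4)$ and $\pi/(2K)=1-\kappa^2/4+O(\kappa^4)$. With Eq.~\eqref{ids}, these give $P^2=q^2+\mu^2+M^2/2+O(1/q)$. The last term of Eq.~\eqref{Snc} is $O(q^{-4})$. Hence
\begin{equation}
S_n-S_n^0=-\frac{n+1}{24n}\,\frac{M^2+2\mu^2}{q^2}+O(q^{-3}).
\end{equation}
Integration with the measure $q\,dq/(2\pi)$ gives Eq.~\eqref{3D}.

\subsection{4. Momentum integral in $D=2$}

We assume $a(\mu+\gamma)\le1$. Since $q\le2/a$, this implies $e^{\eta_1-\eta_0}\ge E_1/E_0\ge3/\sqrt5$. Let $S_n^{\rm free}(q)$ be the lattice entropy at $M=0$, which is that of two free fields of mass $\mu$.

We shall use the following stability property. If a diagonal form with entries bounded below is perturbed by a form of small norm $\delta$, then $\ln Z(\beta)$ changes by $O(\delta)(1+|\beta|^2)$, so $S_n$ changes by $O(\delta)$. For real $\beta$, the ratio of the two sums is an average of $e^{O(\delta)|v|^2}$ over a product of discrete Gaussians with uniformly Gaussian tails. For $\beta=it$, the function $Y$ changes by $O(\delta)(1+|t|)$ and is bounded below by Eq.~\eqref{bound}.

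\subsubsection{Estimate at large $\eta_0$}

We show that, for $\eta_0$ above a fixed constant,
\begin{equation}
|S_n(q)-S_n^{\rm free}(q)|\le C\Big[\eta_0^2e^{-2\eta_0}+\frac{\gamma(\mu+\gamma)}{q^2+\mu^2}\Big],
\label{tail}
\end{equation}
uniformly in all parameters. The inner pair $G_+,H_-$ lies in $|y|\le e^{-\eta_0}$, and the outer pair lies in $|y|\ge e^{\eta_0}$. Completing the square in $v_0$ gives
\begin{equation}
\cE=\cE_0(v_1,v_2)+c'\,[v_0-\ell(v_1+v_2)]^2 ,
\end{equation}
where $0\le\ell\le1$ because the $c_{ij}$ are positive.

The coefficient $c'$ is the capacitance between the two pairs. It is at most that of the separating annulus, $\pi/\eta_0$. It is at least that of $G_+$ and $G_-$ alone, whose modulus is $\sinh\frac{\eta_1-\eta_0}2/\sinh\frac{\eta_1+\eta_0}2\ge e^{-\eta_0}/C$. Thus $1/(C\eta_0)\le c'\le\pi/\eta_0$.

To estimate $\cE_0$, make the unit circle a floating conductor or an insulating wall. These choices bound $\cE_0$ from above and from below, and both decouple the pairs. A bounded harmonic function with no net flux across the separating annulus varies by $O(e^{-\eta_0})$ near the unit circle. Adjusting it there to either boundary condition costs an energy $O(e^{-2\eta_0})$. Therefore
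\begin{equation}
\cE_0=[c+O(e^{-2\eta_0})](v_1^2+v_2^2),
\end{equation}
where $c$ is the capacitance of one isolated pair.

In the coordinate $\gamma y/2-\mu$, the endpoints of the outer pair are $\pm E_i-\gamma/(2y)$. At these points $|\gamma/(2y)|\le\gamma(\mu+\gamma)/(2E_i)$. The endpoints thus differ from the free ones, $\pm\sqrt{k_i^2+\mu^2}$, by a relative amount $O(\delta)$, with $\delta=\gamma(\mu+\gamma)/(q^2+\mu^2)$. This number is small when $\eta_0$ is large. Hence $c$ is bounded below and differs from its free value by $O(\delta)$. By the stability property, the entropy computed from $\cE_0$ alone satisfies Eq.~\eqref{tail}.

It remains to include the sum over $v_0$. By Poisson summation it equals a constant, which cancels in Eq.~\eqref{Sn}, times $1+O(e^{-2\eta_0+2\pi|{\rm Im}\,\beta|})$, provided $\pi|{\rm Im}\,\beta|\le\eta_0-C$. Here we used $e^{-2\pi/c'}\le e^{-2\eta_0}$ and $|1-2\ell|\le1$. This settles $n\ge2$.

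For $\beta=it$, Eq.~\eqref{bound} applied to $\cE_0$ shows that the remaining sum is comparable to the sum of the moduli of its terms. The same relative error therefore holds for $Z$, and its average over the stated range is $O(\eta_0e^{-2\eta_0})$. For larger $|t|$, Eqs.~\eqref{Y} and~\eqref{bound} with $\lambda=1/(C\eta_0)$ bound the error in the logarithm by $C(\eta_0+t^2)$. Its average is $O(\eta_0^2e^{-2\eta_0})$. This proves Eq.~\eqref{tail}.

\subsubsection{Scaling function}

Fix $\mu$ and $M$. At large $q$, Eq.~\eqref{tail} is $O(q^{-2}\ln^2q)$ uniformly in $a$. By the stability property, $S_n^{\rm free}$ differs from the massless entropy by $O(q^{-2})$.

At bounded $q$, the term $\ln Y$ in Eq.~\eqref{Y} is bounded. The only small gaps between slits are two of width of order $a$, at $y=0$ and $y=\infty$, and one of width of order $q$, at $y=-1$. Each contributes its logarithm, so both $8S_2$ and $\pi\cE(\one)/2$ equal $2\ln(1/a)+O(1+|\ln q|)$. The term in $\ln a$ cancels against the massless entropy. Since $2|p|/\pi\le q\le|p|$, dominated convergence gives Eq.~\eqref{dsigma}.

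For $n=2$ we use $\int_0^\infty\ln(Q/q)\,dq=\pi M/2$. In the remaining term we put $x=Q+q$, so that $q=(x-M^2/x)/2$, and integrate by parts:
\begin{equation}
\int_0^\infty dq\,\ln\Big(1+\frac{4\mu^2}{x^2}\Big)=\int_M^\infty dx\,\frac{4\mu^2(x^2-M^2)}{x^2(x^2+4\mu^2)}=-M+\frac{\Delta_{\rm H}^2}{2\mu}\arctan\frac{2\mu}M .
\end{equation}
This gives Eq.~\eqref{closed}.

To compare with the Higgs-gap formula, put $\tan\alpha=2\mu/M$. Then
\[
\delta\sigma_2+\frac{\Delta_{\rm H}}{16}=\frac{\Delta_{\rm H}\,g(\alpha)}{16\sin\alpha},\qquad
g=\sin\alpha-\Big(1-\frac2\pi\Big)\sin\alpha\cos\alpha-\frac{2\alpha}\pi .
\]
The function $g$ vanishes at $0$ and $\pi/2$. Its derivative $(1-\cos\alpha)[2(1-2/\pi)(1+\cos\alpha)-1]$ changes sign once, from positive to negative. Hence $g>0$ in between. At fixed $\mu$ we have $8\pi\,\partial_M\delta\sigma_2=2-\pi/2-2\alpha\cot\alpha$, which locates the maximum quoted in the main text.

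\subsubsection{Density-driven transition}

Let $M\to0$ at fixed $\mu$, with $a\mu\le1/2$, and fix a large number $\eta_*$. We use the exact relation
\begin{equation}
q^2=\gamma(\cosh\eta_0-1)(2\mu+\gamma+\gamma\cosh\eta_0).
\label{qeta}
\end{equation}
For $\eta_0\le\eta_*$ it gives $q=M\sinh(\eta_0/2)[1+o(1)]$. In this range $\theta_0\to\infty$ and $\eta_1\ge\theta_0$.

The annulus $e^{\eta_0}<|y|<e^{\theta_0}$ is then slit along its whole width by $G_-$. A bounded harmonic function that vanishes on this slit decays at least as $|y|^{\pm1/2}$ away from the two ends of the annulus. Near the circle $|y|=e^{\theta_0/2}$ the potential is therefore $V_{G_-}+o(1)|v|$. The same holds for $G_+$ near $|y|=e^{-\theta_0/2}$.

Making these two circles conducting or insulating again gives upper and lower bounds on $\cE$, and the bounds coincide in the limit:
\begin{equation}
\cE=c\,(v_1^2+v_2^2)+c_Gv_0^2+o(1)|v|^2 .
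\end{equation}
Here $c$ is the free capacitance, because the endpoints of the outer pair tend to the free ones. The coefficient $c_G$ is the capacitance of $G_+$ and $G_-$ in the limit $\eta_1\to\infty$, for which the modulus is $e^{-\eta_0}$. The stability property gives
\begin{equation}
S_n(q)=S_n^{\rm free}(q)+s_n(e^{-\eta_0})+o(1),
\end{equation}
uniformly in $a$ and in $0<\eta_0\le\eta_*$. This range of momenta contributes
\[
\frac M{2\pi}\int_0^{\eta_*}d\eta\,\cosh\frac\eta2\;s_n(e^{-\eta})+o(M)
\]
to $\sigma_n(\mu,M)-\sigma_n(\mu,0)$.

For $\eta_0>\eta_*$ we use Eq.~\eqref{tail}. Equation~\eqref{qeta} implies $q\le CMe^{\eta_0}$, so the first term integrates to $O(M\eta_*^2e^{-\eta_*})$. The second integrates to $O(M^2/\mu)$. Dividing by $M$, and letting first $M\to0$ and then $\eta_*\to\infty$, proves Eq.~\eqref{cusp}.

Finally, $s_2(\kappa)=-\frac18\ln(1-\kappa^2)$, so
\begin{equation}
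A_2=\frac1{2\pi}\sum_{l\ge1}\frac1{16l^2-1}=\frac{4-\pi}{16\pi},
\end{equation}
in agreement with the expansion of Eq.~\eqref{closed} at small $M$.

\end{document}
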